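\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}

\title[Riesz Equilibria on Regular Polygons]{Explicit Riesz Equilibria on Regular Polygons and a Sharp Comparison of Power-Law Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For exponents $r>2$, the maximizers of the energy $\iint|x-y|^r\,d\mu\,d\mu$ may break the symmetry of the underlying set, and few of them are known in closed form. In this paper, all maximizers are determined for regular polygons with an odd number of vertices, which settles a conjecture of Fan. They are obtained from a sharp comparison between the energies with two different exponents. The comparison holds in every compact metric space of given diameter, and it is attained by simplices with a single short edge.
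\end{abstract}

\maketitle

\section{Introduction}

How repelling particles arrange themselves on a conductor is a classical question in potential theory, which also arises in metric geometry and in models of collective behavior. When the repulsion is a positive power of the distance, the equilibria on a compact set $K\subset\R^d$ are the probability measures attaining
\begin{equation}\label{eq:energy}
E_r(K)=\max_{\mu}\iint_{K\times K}|x-y|^r\,d\mu(x)\,d\mu(y),\qquad r>0 .
\end{equation}
We call them $r$-equilibrium measures. The quantity $E_r(K)^{1/r}$ is the Riesz capacity with exponent $-r$, whose study goes back to \cite{PS}.

The character of the problem changes at $r=2$. For $r<2$ the energy is strictly concave, so the equilibrium is unique and has all the symmetries of $K$; see \cite{Bj}, and \cite{KM} for recent results on polytopes. For $r=2$ the energy is twice the variance of $\mu$, and
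\begin{equation}\label{eq:var}
E_2(K)=2R^2,
\end{equation}
where $R$ is the radius of the smallest ball containing $K$. For $r>2$ concavity is lost. By a theorem of Bj\"orck \cite[Theorem 12]{Bj}, every equilibrium measure is then supported on at most $d+1$ points, but these points still have to be found by a global optimization.

Comparisons between different exponents were investigated systematically in \cite{CL}. Among sets of given diameter, the regular simplex maximizes $E_2$. This is a form of Jung's theorem, and it explains the appearance of simplices in attractive-repulsive models \cite{LM}. In testing conjectures on capacity ratios, Fan \cite{Fan} considered the vertex set $P_n$ of the regular $n$-gon. For even $n$ and $r>2$, the equilibrium sits on two antipodal vertices. For odd $n$ there are no antipodal vertices, and many non-congruent triangles compete. It is conjectured in \cite[Conjecture 5.6]{Fan} that, for every $r>2$, an equilibrium is carried by one specific isosceles triangle, and a partial proof is given there.

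In this paper, we determine all equilibria of the odd polygons. Instead of comparing the triangles with each other, we follow the energy as the exponent decreases to $r=2$, where \eqref{eq:var} is available. This leads to a more general question: given the diameter and $E_q$, how large can $E_r$ be for $r>q$? We answer it for all $0<q<r$ and all compact metric spaces. The extremal spaces are simplices with all edges equal to the diameter except possibly one. In particular, we obtain the exact maximum of $E_r$, $r>2$, for given diameter and circumradius in every dimension.

The linear system satisfied by the masses, and its explicit solution on these simplices, are presented in Section 2. Sets with $d+1$ points are treated in Section 3, which is enough for the polygons (Theorem \ref{thm:polygon}). Arbitrary spaces are reduced to that case in Section 4 (Theorem \ref{thm:general}). We close with some open questions, and one elementary inequality is deferred to the Appendix.

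\section{Linear systems and energy identities}

From now on $|x-y|$ denotes the distance in an arbitrary metric space, and \eqref{eq:energy} is understood accordingly. Let $S=\{x_i\}$ be a finite space of diameter at most one. Following \cite{MS,LeM}, we introduce the matrix and the number
\[
Z_s=(z_{ij}),\quad z_{ij}=1-|x_i-x_j|^s,\qquad N_s(S)=\frac1{1-E_s(S)} .
\]
The matrix has unit diagonal and off-diagonal entries in $[0,1)$, and $N_s(S)$ is non-increasing in $s$. Optimizing over the total mass of $v$ gives
\begin{equation}\label{eq:N}
N_s(S)=\max_{v\ge0}\Big(2\sum_i v_i-v^TZ_sv\Big).
\end{equation}
The maximizers $w$ are the equilibrium measures multiplied by $N_s(S)$. After discarding the points with $w_i=0$, the first and second order conditions for the remaining matrix $Z$ read
\begin{equation}\label{eq:EL}
Zw=\one,\qquad Z\ \text{is positive semidefinite}.
\end{equation}
Here $\one$ is the vector of ones. Notice that \eqref{eq:EL} forces $w_i\le1$.

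For an integer $k\ge1$ and $t\in(0,1]$, let $T_k(t)$ be the space of $k+1$ points in which one pair is at distance $t$ and all other pairs are at distance one. It is realized in $\R^k$ by rotating one vertex of a regular simplex towards another. Its matrix $Z_s$ consists of an identity block and one $2\times2$ block, and it is positive definite. The unique maximizer in \eqref{eq:N} is therefore found by solving $Z_sw=\one$. It has $w_i=1/(2-t^s)$ at the two ends of the distinguished edge and $w_i=1$ elsewhere. Hence
\begin{equation}\label{eq:model}
N_s(T_k(t))=k+\frac{t^s}{2-t^s},\qquad
E_s(T_k(t))=\frac{2k-2-(k-2)t^s}{2k-(k-1)t^s}.
\end{equation}
Both expressions are strictly increasing in $t$.

To compare $S$ with these models, we differentiate in the exponent. Define
\[
\psi(z)=-(1-z)\log(1-z),\qquad H(Z,w)=\sum_{i,j}w_iw_j\,\psi(z_{ij}),
\]
with $\psi(1)=0$. The function $s\mapsto E_s(S)$ is convex and less than one, so $N_s(S)$ is locally Lipschitz. Let $w$ be a maximizer at a point of differentiability. The expression in \eqref{eq:N}, with $v=w$ frozen, touches $N_s(S)$ from below at that point. Their derivatives agree, that is,
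\begin{equation}\label{eq:der}
s\,\frac{d}{ds}N_s(S)=-H(Z_s,w).
\end{equation}

Suppose now that $N_s(S)=k+f(s)$ with $0<f(s)\le1$ for all $s\in[q,r]$. We define $\tau(s)\in(0,1]$ by
\begin{equation}\label{eq:tau}
N_s(S)=N_s\big(T_k(\tau(s))\big),\qquad\text{that is,}\quad \tau^s=\frac{2f}{1+f}.
\end{equation}
This function is Lipschitz on $[q,r]$, and \eqref{eq:der} gives, for almost every $s$,
\begin{equation}\label{eq:flow}
\frac{d}{ds}\log\tau=\frac{h(f)-H(Z_s,w)}{s^2f(1+f)},\qquad
h(f):=f(1+f)\log\frac{1+f}{2f}.
\end{equation}
All the results below come from the inequality $H\ge h(f)$, which says that $\tau$ is non-increasing.

\section{Exact equilibria on simplices and polygons}

\subsection{The case of $k+1$ points}
When the number of points is as small as the total weight permits, the linear system alone provides enough information.

\begin{lem}\label{lem:simplex}
Let $k\ge1$ and let $Z$ be a symmetric matrix of size $k+1$, with unit diagonal and off-diagonal entries in $[0,1)$. Suppose that $w>0$, $Zw=\one$ and $\sum_iw_i=k+f$ with $0<f\le1$. Then $H(Z,w)\ge h(f)$. If equality holds, then $z_{ij}\neq0$ for at most one pair $i<j$.
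\end{lem}

\begin{proof}
If $f=1$, all weights equal one and $Z$ is the identity. So let $f<1$, put $\omega=(1+f)/2$, and order the weights as $w_0\le w_1\le\dots\le w_k\le1$. Set
\[
p_{ij}=w_iw_jz_{ij},\qquad g(b)=\frac{b\log b}{b-1},\quad g(1)=1 .
\]
The function $g$ is positive and increasing on $(0,\infty)$; see the Appendix. We have
\begin{equation}\label{eq:p}
H=\sum_{i\ne j}p_{ij}\,g(1-z_{ij}),\qquad
\sum_{j:\,j\ne i}p_{ij}=w_i(1-w_i),\qquad \sum_i(1-w_i)=1-f .
\end{equation}
Since $\omega-f=1-\omega$, we also have $h(f)=2\omega(1-\omega)g(f/\omega)$. Finally, the $j$-th equation of the system gives
\begin{equation}\label{eq:zbound}
z_{ij}\le\frac{1-w_j}{w_i},\qquad i\ne j .
\end{equation}

Assume first that $w_0\ge\omega$. Then \eqref{eq:zbound} yields $1-z_{ij}\ge2-1/\omega=f/\omega$ for all $i\ne j$. By \eqref{eq:p},
\[
H\ge g(f/\omega)\sum_iw_i(1-w_i)\ge g(f/\omega)\,\omega(1-f)=h(f).
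\]
In the case of equality, every weight is $\omega$ or $1$. By the last identity in \eqref{eq:p}, exactly two of them equal $\omega$. A row with $w_i=1$ has no non-zero off-diagonal entry, so only one pair remains.

Assume next that $w_0<\omega$. From \eqref{eq:p},
\[
w_0(1-w_0)=\sum_{j\ge1}p_{0j}\le\sum_{j\ge1}w_j(1-w_j)\le\sum_{j\ge1}(1-w_j)=w_0-f .
\]
Hence $w_0\ge\sqrt f$. Moreover $1-w_j\le w_0-f$ for $j\ge1$, so \eqref{eq:zbound} gives $1-z_{0j}\ge f/w_0$. Keeping only the terms of $H$ that involve the index $0$, we get
\[
H\ge2w_0(1-w_0)\,g(f/w_0).
\]
For $\sqrt f\le w_0<\omega$ the right hand side is strictly larger than $h(f)$, by \eqref{eq:elem} in the Appendix.
\end{proof}

Together with Bj\"orck's theorem, this identifies all equilibria in the following situation.

\begin{prop}\label{prop:euclid}
Let $K\subset\R^d$ be compact with diameter at most one. Let $r>2$, $0<q<r$ and $0<t\le1$, and assume that $E_q(K)\le E_q(T_d(t))$. Then $E_r(K)\le E_r(T_d(t))$, with equality if and only if $K$ contains an isometric copy of $T_d(t)$. In that case the $r$-equilibrium measures of $K$ are exactly those of these copies.
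\end{prop}

\begin{proof}
Suppose that $E_r(K)\ge E_r(T_d(t))$, and let $S$ be the support of any $r$-equilibrium measure. It has at most $d+1$ points, and $E_r(S)=E_r(K)$. For $s\in[q,r]$ we have $N_s(S)\ge N_r(S)>d$. As each weight is at most one, $S$ has exactly $d+1$ points, every maximizer in \eqref{eq:N} is strictly positive, and $N_s(S)\le d+1$.

Thus $\tau$ is defined by \eqref{eq:tau} with $k=d$. It is non-increasing by \eqref{eq:flow} and Lemma \ref{lem:simplex}. Since $E_q(S)\le E_q(K)$, we obtain
\[
t\ge\tau(q)\ge\tau(r)\ge t .
\]
So $\tau\equiv t$, and equality holds in Lemma \ref{lem:simplex} for almost every $s$. At most one pair of points of $S$ is therefore at distance less than one. Then $S$ is a copy of some $T_d(t')$, and $t'=\tau=t$. In particular $E_r(K)=E_r(T_d(t))$.

Conversely, if $K$ contains a copy of $T_d(t)$, the equilibrium measure of that copy attains the upper bound just proved.
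\end{proof}

\subsection{The case of odd polygons}
Let $P_n\subset\mathbb C$ be the set of $n$-th roots of unity, with $n\ge3$ odd, and put
\[
D_n=2\cos\frac{\pi}{2n},\qquad t_n=2\sin\frac{\pi}{2n},\qquad \theta_n=\frac{(n-1)\pi}{2n}.
\]
The diameter of $P_n$ is $D_n$. The vertex $1$ is at this distance from exactly two vertices, namely $e^{\pm2i\theta_n}$. These are adjacent, at distance $2\sin(\pi/n)=D_nt_n$ from each other. The rescaled polygon $P_n/D_n$ therefore contains $T_2(t_n)$, and all copies are rotations of this one. By \eqref{eq:var} and \eqref{eq:model},
\[
E_2(P_n/D_n)=\frac2{D_n^2}=\frac2{4-t_n^2}=E_2(T_2(t_n)).
\]
Proposition \ref{prop:euclid} applies with $d=q=2$, and gives the complete solution of the problem in \cite[Conjecture 5.6]{Fan}.

\begin{thm}\label{thm:polygon}
Let $n\ge3$ be odd and $r>2$. Then
\[
E_r(P_n)=\frac{2D_n^{\,r}}{4-t_n^{\,r}}.
\]
The $r$-equilibrium measures of $P_n$ are exactly
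\[
\frac{(2-t_n^{\,r})\,\delta_1+\delta_{e^{2i\theta_n}}+\delta_{e^{-2i\theta_n}}}{4-t_n^{\,r}}
\]
and its rotations by multiples of $2\pi/n$. There is one equilibrium for $n=3$, and there are $n$ of them for $n\ge5$.
\end{thm}

\begin{rem}
The same argument gives the same energy for every compact subset of the closed unit disc that contains $P_n$ and has diameter $D_n$. Examples are the solid polygon and the regular Reuleaux polygon.
\end{rem}

\section{Sharp comparison in general metric spaces}

In general, the support of an equilibrium measure may have many more than $k+1$ points. The linear system is then no longer sufficient, and the second condition in \eqref{eq:EL} has to be used. We show that the worst configuration is nevertheless covered by Lemma \ref{lem:simplex}.

\begin{prop}\label{prop:matrix}
Let $Z$ be a positive semidefinite matrix with unit diagonal and entries in $[0,1]$. Suppose that $w\ge0$, $Zw=\one$ and $\sum_iw_i=k+f$, where $k$ is an integer and $0<f\le1$. Then $H(Z,w)\ge h(f)$.
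\end{prop}

\begin{proof}
We use induction on the size $m$ of $Z$. For $m=1$ we have $f=1$, and both sides vanish. For given $m$ and $k+f$, the pairs $(Z,w)$ satisfying the hypotheses form a compact set. We may thus assume that $(Z,w)$ minimizes $H$ on this set.

\smallskip
\emph{Step a) Degenerate minimizers.}
If some $w_i$ vanishes, we delete this index and apply the induction hypothesis. Suppose that $w>0$ and $Zu=0$ for some $u\neq0$. Then $\sum_iu_i=w^TZu=0$. The pair $(Z,w+\sigma u)$ is therefore admissible for $\sigma$ in a compact interval around zero, and some weight vanishes at each endpoint. On $[0,1]$ we have
\[
\psi(z)=z-\sum_{\ell\ge2}\frac{z^\ell}{\ell(\ell-1)} .
\]
Entrywise powers of $Z$ are positive semidefinite by the Schur product theorem, so $\sum u_iu_j\psi(z_{ij})\le u^TZu=0$. Hence $H(Z,w+\sigma u)$ is concave in $\sigma$. Its minimum is also attained at an endpoint, where the induction hypothesis applies.

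\smallskip
\emph{Step b) First and second variations.}
We may now assume that $w>0$ and that $Z$ is positive definite, so that $z_{ij}<1$ for $i\ne j$. Let $\Gamma$ be the graph whose edges are the pairs $i\ne j$ with $z_{ij}>0$. If there are no edges, then $f=1$ and we are done. Otherwise we write, on each edge,
\[
b_{ij}=1-z_{ij},\qquad L_{ij}=-\log b_{ij},
\]
and record that
\[
\psi'=1-L,\qquad \psi''=-1/b,\qquad \psi-z\psi'=L-z .
\]

We vary $w$ and the entries of $Z$ on the edges. All the inequality constraints persist under small variations. The equality constraints are regular: the system determines $w=Z^{-1}\one$ smoothly, and the derivative of $\one^TZ^{-1}\one$ with respect to an edge entry is $-2w_iw_j\neq0$. So there are multipliers $a_i$ and $\nu$ for which
\[
\frac12H-\sum_i\Big(\frac12-a_i\Big)\,w_i\big((Zw)_i-1\big)-\nu\sum_iw_i
\]
is stationary. Differentiating in $z_{ij}$ and in $w_i$, and using $Zw=\one$, we find
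\begin{align}
a_i+a_j&=L_{ij}&&\text{on each edge},\label{eq:edge}\\
a_i(2w_i-1)+\sum_{j\sim i}w_jL_{ij}&=\nu+\tfrac12&&\text{at each vertex},\label{eq:vertex}
\end{align}
where $j\sim i$ means that $ij$ is an edge.

Let $v_i$ and $\zeta_{ij}$ be variations of $w_i$ and $z_{ij}$. Instead of $\zeta_{ij}$, we may prescribe the variation of $w_iw_jz_{ij}$, which is
\[
\pi_{ij}=w_iw_j\zeta_{ij}+z_{ij}(v_iw_j+w_iv_j).
\]
The linearized constraints are
\begin{equation}\label{eq:tangent}
\sum_{j\sim i}\pi_{ij}=(1-2w_i)v_i\quad\text{for all } i,\qquad\quad \sum_iv_i=0 .
\end{equation}
Whenever they hold, the second order necessary condition gives
\begin{equation}\label{eq:Q}
Q:=\sum_i(2a_i-1)v_i^2+\sum_{\text{edges }ij}
\Big[2(L_{ij}-z_{ij})v_iv_j-\frac{w_iw_j}{b_{ij}}\zeta_{ij}^2\Big]\ge0 .
\end{equation}
Each edge is counted once, and the mixed terms in $v$ and $\zeta$ vanish by \eqref{eq:edge}.

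\smallskip
\emph{Step c) The graph has no cycles.}
On an even cycle, take $v=0$ and let $\pi$ alternate between $1$ and $-1$ along the cycle, with $\pi=0$ elsewhere. Then \eqref{eq:tangent} holds and $Q<0$, a contradiction.

On an odd cycle, choose an edge $ij$ and take $v_i=1$, $v_j=-1$ and $v=0$ elsewhere. The unsigned incidence matrix of an odd cycle is invertible, so \eqref{eq:tangent} can be solved with $\pi$ supported on the cycle. By \eqref{eq:edge},
\[
Q\le2(a_i+a_j)-2-2(L_{ij}-z_{ij})=-2b_{ij}<0 .
\]
This is again a contradiction, so $\Gamma$ is a forest.

\smallskip
\emph{Step d) Each leaf gives a negative direction.}
Let $i$ be a leaf with neighbor $j$, and drop the indices of the edge $ij$ from $z,b,L,\zeta$. The system gives
\[
w_i+w_jz=1\ge w_j+w_iz .
\]
Hence $w_i\ge w_j$ and $w_i+w_j-1=w_jb>0$. Subtracting the equations \eqref{eq:vertex} at $i$ and $j$, and using \eqref{eq:edge}, we obtain
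\[
(a_i-a_j)\,w_jb=\sum_{l\sim j,\ l\ne i}w_lL_{jl}\ge0 ,
\]
so that $a_i\ge a_j$.

Consider the variation
\begin{equation}\label{eq:leaf}
v_i=2w_j-1,\qquad v_j=2w_i-1,\qquad \pi_{ij}=-v_iv_j,
\end{equation}
with all other components of $v$ and $\pi$ equal to zero. It satisfies the vertex equations in \eqref{eq:tangent}, and the one at $i$ is equivalent to $w_j\zeta=-(v_i+zv_j)$. With $\vartheta=w_j(1+z)$, we have
\[
v_i+v_j=2w_jb,\qquad v_j-v_i=2(1-\vartheta)\ge0,\qquad v_i+zv_j=b(2\vartheta-1).
\]
In particular $v_j^2\ge v_i^2$. Together with $a_i\ge a_j$, this gives
\[
2a_iv_i^2+2a_jv_j^2\le L(v_i^2+v_j^2).
\]

Let $Q_{ij}$ be the part of \eqref{eq:Q} coming from the vertices $i,j$ and the edge between them. Then
\begin{align*}
Q_{ij}&\le L(v_i+v_j)^2-\frac{1+z}2(v_i+v_j)^2-\frac b2(v_j-v_i)^2-\frac{w_i}{w_jb}(v_i+zv_j)^2\\
&\le b\,\big[\,4w_j^2bL-2(1-\vartheta)^2-(2\vartheta-1)^2\,\big]-2(1+z)w_j^2b^2 .
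\end{align*}
The Cauchy--Schwarz inequality applied to $\vartheta=(1-\vartheta)+(2\vartheta-1)$ shows that $2(1-\vartheta)^2+(2\vartheta-1)^2\ge\frac23\vartheta^2$. Since $1+z=2-b$ and $bL\le1/e$, we conclude that
\begin{equation}\label{eq:neg}
Q_{ij}\le bw_j^2\Big[4bL-\frac43(2+b-b^2)\Big]\le bw_j^2\Big(\frac4e-\frac83\Big)<0 .
\end{equation}

\smallskip
\emph{Step e) The edges form a star.}
Suppose that $ij$ and $i'j'$ are edges without a common vertex, where $i$ and $i'$ are leaves. Some non-trivial linear combination of the two variations \eqref{eq:leaf} has $\sum v_l=0$, and hence satisfies all of \eqref{eq:tangent}. These two edges and their four vertices make a negative contribution to $Q$, by \eqref{eq:neg}.

On any other edge $ll'$ we have $\pi_{ll'}=0$, so its contribution is
\[
2(L-z)v_lv_{l'}-\frac{z^2}{b}\,w_lw_{l'}\Big(\frac{v_l}{w_l}+\frac{v_{l'}}{w_{l'}}\Big)^2,
\]
with $z,b,L$ now taken on that edge. This is non-positive, because $0\le L-z\le z^2/b$ and the square is at least $4v_lv_{l'}/(w_lw_{l'})$. Thus $Q<0$, contradicting \eqref{eq:Q}.

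It follows that only one component of $\Gamma$ has edges, and that its longest path has at most two edges. That component is a star. Let $u$ be the vector that vanishes at the center of the star and equals one elsewhere. Then $u^TZu=m-1$ and $u\ne w$, so
\[
0<(w-u)^TZ(w-u)=\sum_iw_i-(m-1).
\]
As $\sum_iw_i\le m$, this means that $m=k+1$, and Lemma \ref{lem:simplex} completes the proof.
\end{proof}

We can now integrate \eqref{eq:flow} with no restriction on the number of points.

\begin{thm}\label{thm:general}
Let $K$ be a non-empty compact metric space of diameter at most one. Let $0<q<r$, let $k\ge1$ be an integer and let $0<t\le1$. Then
\[
E_q(K)\le\frac{2k-2-(k-2)t^q}{2k-(k-1)t^q}
\quad\Longrightarrow\quad
E_r(K)\le\frac{2k-2-(k-2)t^r}{2k-(k-1)t^r}.
\]
Both are equalities for $K=T_k(t)$. Every number in $(0,1)$ equals $E_q(T_k(t))$ for exactly one pair $(k,t)$, so the bound is sharp for every positive value of $E_q$.
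\end{thm}

\begin{proof}
The kernel is continuous, so $E_r(K)$ is the supremum of $E_r(S)$ over finite subsets $S\subset K$. If the conclusion fails, some finite $S$ satisfies $N_r(S)>N_r(T_k(t))$. For $s\in[q,r]$ we then have
\[
k<N_r(S)\le N_s(S)\le N_q(S)\le N_q(T_k(t))\le k+1 .
\]
The function $\tau$ in \eqref{eq:tau} is thus defined on $[q,r]$, and $\tau(q)\le t<\tau(r)$. On the other hand, \eqref{eq:EL} allows us to apply Proposition \ref{prop:matrix} on the support of a maximizer. By \eqref{eq:flow}, $\tau$ is non-increasing, a contradiction. The remaining statements follow from \eqref{eq:model}.
\end{proof}

\begin{rem}\label{rem:eq}
Suppose that the hypothesis holds and that $K$ has a finitely supported $r$-equilibrium measure. Then equality in the conclusion forces $K$ to contain a copy of $T_k(t)$.

Indeed, take such a measure with the smallest support $S$. The matrix $Z_r$ of $S$ is positive definite, since moving along a null vector as in Step a) would remove a point without changing the value in \eqref{eq:N}. For $s$ near $r$, the matrix $Z_s$ is still positive definite, and the maximizer is $w=Z_s^{-1}\one>0$. As in Proposition \ref{prop:euclid}, we have $\tau\equiv t$, so $H(Z_s,w)=h(f)$ for almost every such $s$. This pair is then a minimizer to which Steps b)--e) apply. Hence $S$ has $k+1$ points, and the equality case of Lemma \ref{lem:simplex} identifies it with $T_k(t)$.
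\end{rem}

The choice $q=2$ gives a geometric statement.

\begin{cor}
Let $K\subset\R^d$ be compact, with diameter $D>0$ and circumradius $R$. Define the integer $k$ and the number $t\in(0,1]$ by
\[
\frac{D^2}{D^2-2R^2}=k+\frac{t^2}{2-t^2}.
\]
Then, for every $r>2$,
\[
E_r(K)\le D^r\,\frac{2k-2-(k-2)t^r}{2k-(k-1)t^r},
\]
with equality if and only if $K/D$ contains a copy of $T_k(t)$. The bound is attained in $\R^d$ for every possible pair $(D,R)$.
\end{cor}

\begin{proof}
By \eqref{eq:var}, we have $E_2(K/D)=E_2(T_k(t))$. The inequality is Theorem \ref{thm:general}, and the equality case follows from Remark \ref{rem:eq} and Bj\"orck's theorem. Jung's inequalities $1/4\le R^2/D^2\le d/(2d+2)$ show that $k\le d$, and that either $k\ge2$ or $k=t=1$. So $T_k(t)$ lies in $\R^d$ and has diameter one. Its circumradius is $R/D$ by \eqref{eq:var}.
\end{proof}

\section{Concluding remarks and open questions}

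The explicit measures in Theorem \ref{thm:polygon} show how the symmetry of an odd polygon is broken. For $r<2$ the equilibrium is uniform, and for $r=2$ every measure with barycenter at the origin is an equilibrium. As soon as $r>2$, the thinnest triangles containing the center are selected, and the supports do not change afterwards. For $n\ge5$ the masses tend to $(\frac12,\frac14,\frac14)$ as $r\to\infty$.

The triangle inequality was never used. Theorem \ref{thm:general} therefore also compares the maxima, over probability vectors, of the quadratic forms of the entrywise powers of any symmetric matrix with zero diagonal and entries in $[0,1]$. For adjacency matrices these maxima are the numbers $1-1/k$, by the Motzkin--Straus theorem \cite{MS}. They are precisely the values at which one family $T_k(t)$ joins the next.

Two questions are left open. We have not determined the smallest value of $E_r$ in $\R^d$ for given diameter and circumradius. We also do not know whether Remark \ref{rem:eq} remains true without the assumption of finite support.

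\appendix

\section{An elementary inequality}

The representation
\[
g(b)=\frac{b\log b}{b-1}=\int_0^1\frac{b}{1-\sigma+\sigma b}\,d\sigma
\]
shows that $g$ is positive, increasing and concave on $(0,\infty)$. It also satisfies $g(1/b)=g(b)/b$. Let $0<f<1$ and $\omega=(1+f)/2$. We claim that
\begin{equation}\label{eq:elem}
2w(1-w)\,g(f/w)>h(f)\qquad\text{for }\ \sqrt f\le w<\omega .
\end{equation}
The left hand side equals $2f\,\Phi(w)$, where $\Phi(w)=(1-w)\,g(w/f)$, and the right hand side equals $2f\,\Phi(\omega)$. At the endpoints,
\[
\Phi(\sqrt f)=-\tfrac12\log f,\qquad \Phi(\omega)=\omega\log(\omega/f).
\]
Since $\omega$ is the midpoint of $f$ and $1$, strict convexity of $x\log x$ gives
\[
\Phi(\sqrt f)-\Phi(\omega)=\tfrac12f\log f-\omega\log\omega>0 .
\]
As a product of positive concave functions, $\Phi$ is log-concave on $(0,1)$. Hence $\Phi(w)>\Phi(\omega)$ throughout $[\sqrt f,\omega)$, which is \eqref{eq:elem}.

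\end{document}
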